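\documentclass[doublecol]{epl2}

\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\eps}{\varepsilon}

\title{Universal superscars and resonances at the saddle--node barrier of the LiNC$\leftrightharpoons$LiCN reaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\shorttitle{Universal superscars}
\institute{}

\abstract{
We prove that the periodic orbit born in a generic saddle--node bifurcation with two degrees of freedom, such as the one that creates the dynamical barrier of the LiNC$\leftrightharpoons$LiCN reaction, supports superscars with a universal scaling limit. The least energy dispersion of a state confined near the orbit is of order $\hbar^{6/5}$, and every confined state that reaches this order has a width of order $\hbar^{2/5}$. The resonances of the barrier follow, prefactors included, from the spectrum of the imaginary cubic oscillator, and live for times of order $\hbar^{-1/5}$. Neither separability nor integrability is assumed.
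}

\begin{document}

\maketitle

\section{Introduction}

An unstable periodic orbit (PO) can leave a scar on the eigenfunctions of a chaotic system \cite{Heller,Bogomolny}. The effect is conveniently studied with scar functions, which are states localized on the PO and as sharply defined in energy as possible \cite{Polavieja,Carlo}. For an isolated PO with stability exponent $\lambda$ the theory is well developed. The transverse scale is $\hbar^{1/2}$, the energy dispersion can be lowered to order $\hbar\lambda/|\ln\hbar|$ \cite{Basis,EN}, and the resonances attached to the PO have widths $(2k+1)\hbar\lambda$, $k=0,1,\dots$ \cite{GS}.

These laws fail at a bifurcation, where $\lambda$ vanishes. Keating and Prado (KP) showed that the fringes which a bifurcating PO produces in the energy averaged density are anomalously wide, and called them superscars \cite{KP}. At a saddle--node (SN) bifurcation their scale is $\hbar^{1/3}$. This theory, like the related ones for the density of states and for autocorrelations \cite{SS,BKP}, treats a fixed number of traversals of the PO, so its energy resolution is of order $\hbar$. Prado, Vergini, Benito and Borondo \cite{PVBB} then found superscars numerically in LiNC/LiCN. The widths of their scar functions follow fitted exponents $0.32\pm0.01$ at an SN bifurcation and $0.53\pm0.02$ far from it.

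Two questions remain. One is how sharp a superscar can be in energy, and what its shape then is. The Ehrenfest time, which governs the usual construction, is proportional to $1/\lambda$ and gives no answer. The other concerns the reaction. The SN orbits of LiNC/LiCN form a dynamical barrier to isomerization \cite{Zembekov,LB}, and its quantum effect was left open in Ref.~\cite{PVBB}. The closest rigorous result known to us is due to Christianson and Metcalfe \cite{CM}. For surfaces of revolution, where the variables separate, they proved a sharp resolvent bound of order $\hbar^{-6/5}$ at a cubic inflection point of the effective potential. That bound does not locate the resonances or identify the states. Resonances near a pitchfork bifurcation were estimated semiclassically by Gaspard \cite{Gaspard}.

In this Letter we answer the first question, and determine the resonances of the barrier, for any generic SN bifurcation. We prove that the rescaled Green function of the barrier converges in norm to that of a one-dimensional cubic oscillator. This gives the positions, lifetimes and wave functions of the resonances. For the closed molecule it gives the optimal energy dispersion, $\hbar^{6/5}$, together with its constant. It also shows that at this resolution the width exponent is necessarily $2/5$. The argument covers times of order $\hbar^{-1/5}$, although the dynamics around the barrier may be chaotic.

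\section{Model and calculations}

With the C--N distance frozen at $r_e$, the vibrations of LiNC/LiCN are described in Jacobi coordinates by
\begin{equation}
H=\frac{P_R^2}{2\mu_1}+\frac12\left(\frac1{\mu_1R^2}+\frac1{\mu_2r_e^2}\right)P_\vartheta^2+V(R,\vartheta),
\end{equation}
with reduced masses $\mu_{1,2}$ and the potential of Ref.~\cite{Essers}. At $E_{\rm b}=3440.64$ cm$^{-1}$ a PO $\gamma$ is born in an SN bifurcation \cite{Zembekov,PVBB}. It runs back and forth along a simple arc, nearly parallel to the $R$ axis.

Our results hold for any Hamiltonian of kinetic plus potential form that has such an orbit. We require that $\hat H$ be self-adjoint and that, in a region $\Omega$ containing the arc, it be a smooth elliptic differential operator with Weyl symbol $H+O(\hbar^2)$. We take $H$ analytic near $\gamma$. Hats and $\Op$ denote Weyl quantization, and we write
\[
\eps=\hbar^{1/5}.
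\]

\emph{Normal form.} Let $\tau=2\pi/\omega$ be the period of $\gamma$. Choose canonical coordinates $(s,I,q,p)$, with $s$ an angle, in which $\gamma$ is the circle $I=q=p=0$ and $\dot s=\omega$ on it. We assume that the monodromy matrix has the double eigenvalue 1 and is not the identity. It then has a real logarithm, and a periodic linear change of $(q,p)$ reduces the transverse quadratic part of $H$ to $ap^2$, with $a\ne0$.

Give degree one to $q,p$ and degree two to $I$. The flow of a generator $f$ of degree three changes the terms of degree three by $(\omega\partial_s+2ap\partial_q)f$. The range of this operator contains all nonzero Fourier modes in $s$ and all $s$-independent multiples of $p$. Only $q^3$ and $Iq$ survive. We assume that the coefficient of $q^3$ is nonzero. These two assumptions are the usual nondegeneracy conditions for an SN bifurcation \cite{Meyer}. A canonical dilation of $(q,p)$ now gives
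\begin{equation}
H=E_{\rm b}+\omega I+g\,(p^2+q^3-\kappa Iq)+H_4,\quad g\neq0,
\label{nf}
\end{equation}
where $H_4$ depends on $s$ and has degree at least four. We take $g>0$ until further notice.

For a real $E_*$ near $E_{\rm b}$, put $I_*=(E_*-E_{\rm b})/\omega$. Solving $H=E_*$ for $I$ gives
\begin{align}
H-E_*&=e^2D,\qquad D=\omega(I-I_*)+K,\label{div}\\
K&=g\,(p^2+q^3-\kappa I_*q)+r(s,q,p,I_*).\label{K}
\end{align}
Here $e$ is smooth and positive, and equals 1 on $\gamma$ when $I_*=0$. Substitution in (\ref{nf}) shows that $r$ is a finite sum of smooth functions times monomials
\begin{equation}
q^ip^jI_*^k,\qquad 2i+3j+4k\ge8 .
\label{wt}
\end{equation}

On the shell $H=E_{\rm b}$, consider $\Phi=p(1-mq)$. By (\ref{wt}),
\[
e^{-2}\dot\Phi=-3gq^2-2gmp^2+O(p^2)+O(|q|^3+|p|^3),
\]
and the $O(p^2)$ term is independent of $m$. For large $m$, therefore, $\Phi$ decreases strictly in a closed neighbourhood $N$ of $\gamma$, except on $\gamma$. In particular $\gamma$ is the only trajectory of this energy contained in $N$.

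\emph{Quantization.} We use the following result \cite{HS}. The change of coordinates is quantized by a bounded operator $U$, microlocally unitary near $\gamma$, such that conjugation by $U$ transforms Weyl symbols classically up to $O(\hbar^2)$. It acts on functions of $(s,q)$ that are quasiperiodic in $s$, on which $\hat I$ has the eigenvalues $I_n=\hbar(n+\nu/4)-S$. Here $2\pi S$ is the action of $\gamma$ and $\nu$ is a Maslov index. The Bohr--Sommerfeld (BS) energies and their scaled distances to the bifurcation are
\begin{equation}
E_n=E_{\rm b}+\omega I_n,\qquad \mu_n=\kappa I_n/\eps^4 .
\end{equation}
(From here on $\mu$ never denotes a mass.) Put $Q=q/\eps^2$ and $P=p/\eps^3$, so that $[Q,P]=i$. A transverse profile $v\in L^2(\mathbb R)$ defines the molecular state
\begin{equation}
J_nv=U\left[\frac{e^{iI_ns/\hbar}}{\sqrt{2\pi}\,\eps}\;v(q/\eps^2)\right].
\end{equation}
For $I_n=O(\eps^4)$ we have $J_n^*J_n\to1$ strongly. For Schwartz $v$, eq.~(\ref{nf}) gives
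\begin{align}
(\hat H-E_n)J_nv&=g\eps^6J_nA_{\mu_n}v+O(\eps^8),\label{quasi}\\
A_\mu&=P^2+Q^3-\mu Q .
\end{align}

\emph{Absorber.} As is customary in reaction theory \cite{SM}, we isolate the barrier with an absorbing potential,
\[
\hat H_W=\hat H-iW,\qquad W=w^2 .
\]
The real function $w$ is smooth and bounded, vanishes near the arc, and is bounded away from zero outside a compact subset of $\Omega$. Up to a relatively compact term, $W$ is bounded below by a constant $c>0$. Hence the spectrum of $\hat H_W$ in $\mathrm{Im}\,E>-c$ consists of isolated eigenvalues, which we call resonances. We require:
\begin{quote}
(T) $\gamma$ is the only trajectory of energy $E_{\rm b}$ that never enters $\{W>0\}$.
\end{quote}
This holds whenever $\{W=0\}$ is a thin enough tube around the arc. Indeed, a trajectory that stays on the arc has its velocity fixed, up to sign, by the energy, so it is $\gamma$. By compactness, one that stays in a thin tube is contained in $N$.

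We shall need one consequence of (T):
\begin{quote}
(P) Near $\gamma$, every point of the shell with $p\ge0$, not on $\gamma$, has a past that meets $\{W>0\}$.
\end{quote}
To see this, shrink $N$ so that $W=0$ on it, and suppose that a sequence of exceptions approaches $\gamma$. Their pasts must leave $N$, because $\Phi\ge0$ increases backwards in time. The exit times diverge. A limit of the exit points lies on $\partial N$, its future stays in $N$, and its past avoids $\{W>0\}$. This contradicts (T).

\emph{The cubic oscillator.} The following facts come from standard WKB asymptotics \cite{Sibuya}. As $Q\to-\infty$, the solutions of $A_\mu v=zv$ behave as combinations of
\[
e_{\rm out}=|Q|^{-3/4}e^{i(\frac25|Q|^{5/2}-\mu|Q|^{1/2})},\qquad e_{\rm in}=\overline{e_{\rm out}} .
\]
We cut these functions off smoothly to $Q<-1$. They belong to $L^2$, as do their images under $A_\mu$. We give $A_\mu$ the outgoing domain, defined by $v,A_\mu v\in L^2$ and
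\begin{equation}
\mathcal B(v):=\langle e_{\rm in},A_\mu v\rangle-\langle A_\mu e_{\rm in},v\rangle=0 .
\label{bc}
\end{equation}
Its Green function is built from the outgoing solution and the solution that decays at $+\infty$. This kernel is square integrable, so the resolvent is compact. Each eigenvalue $z_k(\mu)$ has a single eigenfunction $v_k$, and $\mathrm{Im}\,z_k<0$ because $v_k$ carries a nonzero outgoing flux.

Both solutions decay along the line $Q\in e^{i\pi/10}\mathbb R$, on which $A_0$ becomes $e^{-i\pi/5}(P^2+iQ^3)$. This rotation is familiar from the cubic anharmonic oscillator \cite{CGM}. It gives
\begin{equation}
z_k(0)=e^{-i\pi/5}\beta_k ,
\label{rot}
\end{equation}
where $\beta_k$ are the eigenvalues of $P^2+iQ^3$. They are real and positive \cite{DDT}, with $\beta_0=1.156$, $\beta_1=4.109$, $\beta_2=7.562$ \cite{BB}.

\emph{The main estimate.} Equation (\ref{quasi}) produces approximate solutions. The difficulty is to show that there are no others, and that the surrounding flow selects the condition (\ref{bc}).

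\begin{lemma}
Let $\hbar\to0$ along a sequence, with $\mathrm{Re}\,E-E_{\rm b}=O(\eps^4)$ and $\mathrm{Im}\,E=O(\eps^6)$. Let $E_n$ be the BS energy nearest to $E$, and put $z=(E-E_n)/(g\eps^6)$. Suppose that
\[
(\hat H_W-E)u=g\eps^6f,\qquad \|u\|+\|f\|=O(1).
\]
(i) If $|z|\to\infty$, then $\|u\|\to0$.

\noindent(ii) If $z\to z_\infty$, $\mu_n\to\mu$ and $J_n^*f\to f_\infty$ weakly, then $\|u-J_nv\|\to0$ along a subsequence, where $v$ satisfies (\ref{bc}) and $(A_\mu-z_\infty)v=f_\infty$.
\end{lemma}

\emph{Proof.} Take $E_*=\mathrm{Re}\,E$ in case (i) and $E_*=E_n$ in case (ii). Then $I_*=O(\eps^4)$ and $(\hat H_W-E_*)u=O(\eps^6)$. We use the Weyl calculus \cite{Zworski} and the Fefferman--Phong inequality: if $a\ge0$ is bounded with all its derivatives, then $\Op_h(a)\ge-Ch^2$ \cite{Hormander}.

\emph{Step 1: away from the orbit.} The imaginary part of $\langle u,(\hat H_W-E_*)u\rangle$ gives $\|wu\|^2=O(\eps^6)$. Let $b$ be a symbol supported close to a point not on $\gamma$. We claim that
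\begin{equation}
\|\hat bu\|=
\begin{cases}
O(\eps^6)&\text{off the shell, or if }W>0,\\
O(\eps)&\text{if the past meets }\{W>0\},\\
O(\eps^{1/2})&\text{in every case.}
\end{cases}
\label{outer}
\end{equation}
The first line is the elliptic estimate, which also covers large momenta. The second is the propagation estimate, which carries the first one forward along trajectories at the cost of a term $C\hbar^{-1}\|(\hat H_W-E_*)u\|$ (Theorems E.33 and E.47 of Ref.~\cite{DZ}).

By (T), each remaining point has a future that meets $\{W>0\}$. For these we use a flux argument, in the spirit of Ref.~\cite{DV}. In a flow box along that future there is a real, compactly supported $a$ with $\{H,a\}\ge b^2-CW$. We have
\[
\langle u,i[\hat H,\hat a]u\rangle=2\,\mathrm{Im}\langle\hat au,(\hat H-E_*)u\rangle=O(\eps^6),
\]
because $|\langle\hat au,Wu\rangle|\le C(\|wu\|+\hbar)\|wu\|$. Dividing by $\hbar$ and using the positivity of $\{H,a\}-b^2+CW$ gives $\|\hat bu\|^2=O(\eps)$. This proves (\ref{outer}).

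\emph{Step 2: reduction.} Let $\chi$ equal 1 near $\gamma$ and have a small support, on which $W=0$ and (P) holds. Put $\tilde u=\Op(\chi e)U^*u$. By Step 1, $\|u-U\tilde u\|\to0$. We cut $K$ off in $(q,p)$ outside a neighbourhood of the support of $\chi$.

By (\ref{div}), the operators $\hat D\,\Op(\chi e)$ and $\Op(\chi/e)\Op(H-E_*)$ have the same principal symbol. Their first order terms differ by $-i\hbar\,(e\{D,\chi\}-D\{\chi,e\})$, which is supported where $\nabla\chi\neq0$. Hence
\begin{align}
\hat D\tilde u&=\eps^6\tilde f+\hbar k,\qquad k=\hat c\,U^*u,\label{red}\\
\tilde f&=\eps^{-6}\Op(\chi/e)U^*(\hat H_W-E_*)u+o(1).\nonumber
\end{align}
The off-shell part of $c$ has been moved into the $o(1)$ term by means of (\ref{outer}). We may thus take $c$ to vanish near $q=p=0$. Fix $b(q,p)$ equal to 1 on the support of $c$ and vanishing near the origin. Then
\begin{equation}
k=\hat bk+O(\hbar^\infty),\qquad \|k\|+\|\hat b\tilde u\|=O(\eps^{1/2}).
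\label{kb}
\end{equation}

\emph{Step 3: intermediate scales.} For $\eps^2\le\rho\le\rho_0$, with $\rho_0$ small, define
\[
x=\frac q\rho,\quad \xi=\frac p{\rho^{3/2}},\quad h=\frac{\hbar}{\rho^{5/2}},\quad \eta=\frac{\eps}{\rho^{1/2}}+\rho .
\]
The pair $(x,\xi)$ has Planck constant $h\le\eta$, and the pair $(q,\xi)$ has Planck constant $h\rho\le\eps^2$. All constants below are independent of $\rho$.

Let $G$ quantize a real function of $(x,\xi)$ that is bounded with all its derivatives. It commutes with $\hat I$, so
\begin{equation}
\langle\tilde u,i[\hat K,G]\tilde u\rangle=2\,\mathrm{Im}\langle G\tilde u,\hat D\tilde u\rangle .
\label{comm}
\end{equation}
Since $[G,\hat b]=O(h\rho)=O(\eps^2)$, eqs.~(\ref{red}) and (\ref{kb}) give
\begin{align}
|\langle G\tilde u,\hat D\tilde u\rangle|&\le C\eps^6\|G\tilde u\|+C\hbar\,\eps^{1/2}\|k\|+O(\hbar^\infty)\nonumber\\
&\le C\eps^6 .
\label{rhs}
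\end{align}

First take $G=F(\xi)$, with $F'=\varphi^2$ and $\varphi$ smooth, real and compactly supported. This choice exploits the monotonicity of the momentum, as in Ref.~\cite{CM}. The calculus in $(q,\xi)$ gives
\[
i[\hat K,G]=-h\rho\left[\Op(\varphi^2\partial_qK)+O(\eps^4)\right].
\]
By (\ref{wt}), every term of $\partial_qr$ contains one of the factors $q^3$, $q^2p$, $p^2$ or $I_*$. For small $q$, and $\xi$ in the support of $\varphi$, it follows that
\[
\partial_qK\ge2gq^2-C(\eps^4+\rho^3).
\]
Larger values of $q$ can be cut off, because $\tilde u$ is $O(\hbar^\infty)$ there. Also $\Op(q^2\varphi^2)=\hat\varphi q^2\hat\varphi+O(\eps^4)$. The Fefferman--Phong inequality and (\ref{comm}) now yield
\begin{equation}
\|q\hat\varphi\tilde u\|^2\le C\left[\frac{|\langle G\tilde u,\hat D\tilde u\rangle|}{h\rho}+\eps^4+\rho^3\right].
\label{first}
\end{equation}
With (\ref{rhs}) this gives $\|x\hat\varphi\tilde u\|^2\le C\eta$. For any compactly supported $a(x,\xi)$ we may choose $\varphi=1$ on its support, and we obtain
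\begin{equation}
\|\Op(xa)\tilde u\|\le C\eta^{1/2}.
\label{xa}
\end{equation}

Next take $G=\Op(x\xi\chi_1^2)$, with $\chi_1(x,\xi)$ real and compactly supported. By (\ref{K}) and (\ref{wt}), $K/\rho^3=g(\xi^2+x^3)+O(\eta)$ on compact sets, together with all derivatives, and it grows at most polynomially, uniformly in $\rho$. Therefore
\[
\frac{i[\hat K,G]}{h\rho^3}=2g\,\Op(\xi\chi_1)^2+\Op(xa)+O(\eta)
\]
for some compactly supported $a$. Since $\eps^6/(h\rho^3)\le\eta$, eqs.~(\ref{comm}), (\ref{rhs}) and (\ref{xa}) give
\begin{equation}
\|\Op(\xi\chi_1)\tilde u\|\le C\eta^{1/4}.
\label{xi}
\end{equation}

Let $B_\rho=\Op(\chi_0(x,\xi))$, where $\chi_0$ has compact support and equals 1 near the origin. The symbol of $B_\rho-B_{\rho/2}$ vanishes near the origin, so it can be written as $xa_1+\xi\chi_1a_2$ with compactly supported $a_{1,2}$. By (\ref{xa}) and (\ref{xi}),
\[
\|(B_\rho-B_{\rho/2})\tilde u\|\le C\eta^{1/4}.
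\]
Sum this over dyadic scales, from $\Lambda\eps^2$ up to a scale of order $\delta$. The sum is at most $C(\Lambda^{-1/8}+\delta^{1/4})$. For fixed $\delta$, the part of $\tilde u$ beyond the last scale tends to zero by Step 1. Letting $\hbar\to0$ and then $\delta\to0$ gives
\begin{equation}
\limsup_{\hbar\to0}\|\tilde u-B_{\Lambda\eps^2}\tilde u\|\le C\Lambda^{-1/8}.
\label{tight}
\end{equation}

\emph{Step 4: the limit.} In the variable $Q$, the operator $B=B_{\Lambda\eps^2}$ is independent of $\hbar$ and has a Schwartz kernel. Thus it is compact, $B\hat K=O(\eps^6)$, and $Bk=O(\hbar^\infty)$. Equation (\ref{red}) then gives, for fixed $\Lambda$,
\[
\omega(\hat I-I_*)B\tilde u=O(\eps^6).
\]
The eigenvalues of $\omega(\hat I-I_*)$ are $E_m-E_*$. In case (i) all of them are much larger than $\eps^6$ in modulus. Hence $B\tilde u\to0$, and (\ref{tight}) proves (i).

In case (ii) those with $m\ne n$ have modulus at least $|\omega|\eps^5$. So $B\tilde u$ lies within $O(\eps)$ of its $n$th Fourier component in $s$. Pass to a subsequence along which the $n$th component of $\tilde u$ converges weakly to some $v$. The compactness of $B$ and (\ref{tight}) make the convergence strong, and $\|u-J_nv\|\to0$. On Schwartz functions of $Q$ we have $\hat K=g\eps^6A_{\mu_n}+O(\eps^8)$. Testing (\ref{red}) against them gives $(A_\mu-z_\infty)v=f_\infty$ as distributions.

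\emph{Step 5: the boundary condition.} Take $\varphi$ supported in $(1,2)$, with $F$ rising from 0 to 1. Choose $\rho$ so that $\xi=P/\ell$ for a fixed $\ell\ge1$, and write $F_\ell=F(P/\ell)$, $\varphi_\ell=\varphi(P/\ell)$. Up to $O(\hbar^\infty)$, the operator $G=F_\ell$ annihilates the part of $k$ located in $p<0$. By (P) and (\ref{outer}), the rest of $k$ is $O(\eps)$. The second term in the first line of (\ref{rhs}) thus improves to $o(\eps^6)$. Divide (\ref{first}) by $\ell\eps^4$ and let $\hbar\to0$. The result is
\begin{equation}
\ell^{-1}\|Q\varphi_\ell v\|^2\le C\|F_\ell v\|+C\ell^{-1},
\label{rad}
\end{equation}
and the right side tends to zero as $\ell\to\infty$.

The local momentum of $e_{\rm in}$ tends to $+\infty$ as $Q\to-\infty$. By nonstationary phase, $(1-F_\ell)e_{\rm in}$ is a Schwartz function. Using it as a test function, we find
\[
\mathcal B(v')=-\lim_{\ell\to\infty}\langle[A_\mu,F_\ell]e_{\rm in},v'\rangle
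\]
whenever $v',A_\mu v'\in L^2$. Moreover
\[
[A_\mu,F_\ell]=3i\ell^{-1}\varphi_\ell Q^2\varphi_\ell+O(\ell^{-1}).
\]
The choice $v'=e_{\rm in}$ shows that $\ell^{-1}\|Q\varphi_\ell e_{\rm in}\|^2$ is bounded. The choice $v'=v$, the Schwarz inequality and (\ref{rad}) then give $\mathcal B(v)=0$. \hfill$\square$

\section{Results and discussions}

We begin with the Green function of the barrier.

\begin{theorem}
Let $\gamma$ be a nondegenerate SN orbit with $g>0$, and let $W$ satisfy (T).

\noindent(a) For any fixed $C$, all resonances with $|\mathrm{Re}\,E-E_{\rm b}|\le C\hbar^{4/5}$ and $\mathrm{Im}\,E\ge-C\hbar^{6/5}$ lie within $O(\hbar^{6/5})$ of a BS energy.

\noindent(b) Let $I_n=O(\eps^4)$ and $\mu_n\to\mu$, and put $\mathcal R(z)=g\eps^6(\hat H_W-E_n-g\eps^6z)^{-1}$. Then
\begin{equation}
\|\mathcal R(z)-J_n(A_\mu-z)^{-1}J_n^*\|\to0,
\label{main}
\end{equation}
locally uniformly for $z$ outside the spectrum of $A_\mu$.

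\noindent(c) In this limit the resonances at distance $O(\hbar^{6/5})$ from $E_n$ are, with algebraic multiplicities,
\begin{equation}
E_{n,k}=E_n+g\hbar^{6/5}\left[z_k(\mu)+o(1)\right].
\end{equation}
Their normalized wave functions are $J_nv_k+o(1)$, up to a phase.
\end{theorem}

\emph{Proof.} Part (a) is Lemma 1(i) with $f=0$.

For (b), let $z\to z_\infty$, which is not an eigenvalue. If $\|u\|=1$ and $f\to0$ along a sequence, the lemma would give a normalized eigenfunction of $A_\mu$ with eigenvalue $z_\infty$. So $\mathcal R(z)$ exists and is uniformly bounded. Now take any normalized sequence $f$, and extract a weak limit $f_\infty$ of $J_n^*f$. Along a further subsequence, the lemma gives
\[
\mathcal R(z)f-J_n(A_\mu-z_\infty)^{-1}f_\infty\to0 .
\]
Since the resolvent of $A_\mu$ is compact, $(A_\mu-z)^{-1}J_n^*f$ converges strongly to $(A_\mu-z_\infty)^{-1}f_\infty$. This proves (\ref{main}).

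For (c), integrate (\ref{main}) around $z_k$. The spectral projector of $\hat H_W$ approaches $J_n\pi_kJ_n^*$ in norm, where $\pi_k$ is the finite rank projector of $A_\mu$. Because $J_n^*J_n\to1$ strongly, the two ranks eventually agree. Finally, a resonant state satisfies $u=(z-z')\mathcal R(z')u$ for a fixed regular point $z'$. By (\ref{main}) and compactness, $u=J_nv+o(1)$ along subsequences, with $v$ an eigenfunction for $z_k$. \hfill$\square$

The proofs use neither the sign of $\omega$ nor that of the kinetic energy. For $g<0$ we may therefore apply them to $-\hat H$ and take adjoints. The theorem then holds with $A_\mu$ replaced by $A_\mu^*$, and $z_k,v_k$ by their complex conjugates.

For every BS level with $E_n-E_{\rm b}=o(\hbar^{4/5})$, and in particular for the nearest one, eq.~(\ref{rot}) gives the explicit law
\begin{equation}
\frac{E_{n,k}-E_n}{|g|\,\hbar^{6/5}}\to\beta_k\left(\pm\cos\frac\pi5-i\sin\frac\pi5\right),
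\label{law}
\end{equation}
where $\pm$ is the sign of $g$. The decay widths $\Gamma_k=-2\,\mathrm{Im}\,E_{n,k}$ obey
\begin{equation}
\Gamma_0\simeq1.36\,|g|\,\hbar^{6/5},\quad
\frac{\Gamma_1}{\Gamma_0}\to3.55,\quad\frac{\Gamma_2}{\Gamma_0}\to6.54 .
\end{equation}
The ratios for an isolated unstable PO are 3 and 5. The longest lifetime is $\hbar/\Gamma_0\simeq0.74\,\hbar^{-1/5}/|g|$. None of these limits depends on the absorber.

The only constant, $g$, can be read from the two newborn orbits when $\kappa\ne0$. To leading order they lie at $p=0$, $3q^2=\kappa I$. Equation (\ref{nf}) gives $\lambda=2|g|(3\kappa I)^{1/4}$ for the unstable one, and $\Delta\mathcal S=\frac4{27}\tau|g|(3\kappa I)^{3/2}$ for the difference of their actions over one period. Thus
\begin{equation}
|g|^5=\lim_{E\to E_{\rm b}}\frac{\tau\lambda^6}{432\,\Delta\mathcal S}.
\label{g}
\end{equation}

We turn to the closed molecule. Call a normalized state $\psi$ in the domain of $\hat H$ \emph{confined} if $W\psi=0$. Here $W$ serves only to specify a fixed tube around the arc. Following Ref.~\cite{Carlo}, we judge a scar function by its energy dispersion, $\Delta_E(\psi)=\|(\hat H-E)\psi\|$ with $E$ real. To measure its width, let $y$ be a smooth transverse coordinate that vanishes on the arc, such as $\vartheta-\vartheta_\gamma(R)$. In normal coordinates
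\begin{equation}
y=\alpha(s)\,q+O(|p|+|I|+q^2).
\label{y}
\end{equation}

\begin{theorem}
Let $\gamma$ and $W$ be as in Theorem 1, with either sign of $g$, and let $E-E_{\rm b}=O(\hbar^{4/5})$.

\noindent(a) There is $c>0$ such that every confined state has $\Delta_E\ge c\hbar^{6/5}$ for small $\hbar$. If $E=E_n+g\hbar^{6/5}z$, with $z$ fixed and $\mu_n\to\mu$, then
\begin{equation}
\inf_\psi\frac{\Delta_E(\psi)}{|g|\hbar^{6/5}}\to d(\mu,z):=\inf_v\|(A_\mu-z)v\|>0,
\label{opt}
\end{equation}
where $\psi$ runs over confined states and $v$ over normalized Schwartz functions.

\noindent(b) Any sequence of confined states with $\Delta_E=O(\hbar^{6/5})$ has a subsequence of the form $J_nv+o(1)$. Along it, $y/\hbar^{2/5}$ converges in distribution to $\alpha(s)Q$, with $s$ uniform and $Q$ independent of $s$ with density $|v|^2$. The median of $|y|$ therefore lies between two positive constants times $\hbar^{2/5}$. The same distributional limit holds for the resonant states, with $v=v_k$.
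\end{theorem}

\emph{Proof.} We may take $g>0$. A confined state has $\hat H_W\psi=\hat H\psi$, so the lemma applies. If $\Delta_E=o(\eps^6)$ along a sequence, it gives either $\|\psi\|\to0$ or a real eigenvalue of some $A_\mu$. Both are impossible, which proves the first claim. Likewise, $d\ge\|(A_\mu-z)^{-1}\|^{-1}>0$.

The upper bound in (\ref{opt}) follows from (\ref{quasi}), since cutting $J_nv$ off to the tube costs $O(\hbar^\infty)$. For the lower bound, the lemma gives a normalized $v$ with
\[
\|(A_\mu-z)v\|\le\liminf\Delta_E/(g\eps^6).
\]
Now $\hat H\psi$ also equals $(\hat H+iW)\psi$. For this operator the propagation estimate runs backwards in time, so the bound $O(\eps)$ in (\ref{outer}) holds at all points off $\gamma$. Step 5 then applies with $\varphi$ and $F$ supported in $\xi<0$, and yields (\ref{bc}) with $e_{\rm out}$ in place of $e_{\rm in}$. The two boundary conditions together characterize the closure of $A_\mu$ on Schwartz functions. Hence $\|(A_\mu-z)v\|\ge d$.

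In (b), the form of the states is again given by the lemma. Extend $J_n$ to profiles that depend smoothly on $s$. For Schwartz profiles, (\ref{y}) gives $\eps^{-2}yJ_nv=J_n\alpha Qv+O(\eps)$. Duhamel's formula then gives
\[
e^{ity/\eps^2}J_nv-J_ne^{it\alpha Q}v\to0,
\]
and this extends by density to all $v\in L^2$. So the characteristic functions converge.

It remains to check that the limit has no atom at zero. The function $\alpha$ is the $y$ component of a solution of the linearized flow that has zero energy variation and is not parallel to the flow. Suppose $\alpha=\dot\alpha=0$ at a point of nonzero velocity. Subtracting a multiple of the flow direction removes the position variation there. The velocity variation is then tangent to the arc, and vanishes because the energy variation does. This is a contradiction. The zeros of $\alpha$ are therefore simple away from the turning points, and have measure zero. \hfill$\square$

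These results call for four remarks.

First, they place the exponents $1/2$ and $1/3$ in a single picture. At the BS level nearest to $E_{\rm b}$, take a real Gaussian profile whose density has standard deviation $\sigma$ in $q$, with $\hbar^{1/2}\le\sigma\le\hbar^{1/3}$. By (\ref{nf}), its energy variance is
\begin{equation}
\Delta^2=g^2\left(\frac{\hbar^4}{8\sigma^4}+15\,\sigma^6\right)(1+o(1)).
\end{equation}
At the two ends of this range, $\Delta$ is of order $\hbar$, like the BS spacing. The minimum lies at $\sigma\simeq0.595\,\hbar^{2/5}$, and shows that $\inf_zd(0,z)\le1.29$. The KP scale $\hbar^{1/3}$ thus belongs to the resolution of one traversal. By Theorem 2, no confined state of that width attains the optimal order of dispersion. This does not contradict the fits of Ref.~\cite{PVBB}, which concern time-filtered wave packets over a finite range of $n$.

Second, the eigenstates of the closed molecule inherit this sharpness. By Chebyshev's inequality, at least three quarters of the probability of the best Gaussian state lies on eigenstates within $2\Delta\simeq2.58\,|g|\hbar^{6/5}$ of its mean energy. This window is a fraction of order $\hbar^{1/5}$ of the BS spacing. For an isolated unstable PO the corresponding fraction is of order $1/|\ln\hbar|$.

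Third, Theorems 1 and 2 cover the whole transition region $|E-E_{\rm b}|\lesssim\hbar^{4/5}$ through the single parameter $\mu$. For large $\mu$, a formal quadratic expansion about the extrema of $Q^3-\mu Q$ gives widths proportional to $\hbar^{1/2}|E-E_{\rm b}|^{-1/8}$, which matches the exponent of an isolated PO. The resonant densities $|v_k|^2$ have a tail $|Q|^{-3/2}$ along the escape direction. Their variance is infinite, which is why we measure widths by the median.

Fourth, the statements are asymptotic, and we give no rate of convergence. Their accuracy at the physical value of $\hbar$, where $n\approx3$ in LiNC/LiCN, has not been tested. For this molecule the existence of the SN orbit is taken from the numerical literature and its nondegeneracy is assumed. We have not evaluated (\ref{g}).

\section{Conclusions}

A generic saddle--node bifurcation has a universal quantum limit, in which lengths scale as $\hbar^{2/5}$, energies as $\hbar^{6/5}$ and times as $\hbar^{-1/5}$. We have proved this without separating variables. The limit fixes the sharpest possible superscars of the closed molecule, and it gives the resonances of the dynamical barrier in terms of one classical constant and the eigenvalues of $P^2+iQ^3$. These lifetimes describe escape from the barrier. A full isomerization rate also involves returns from the wells, which the absorber removes, and including them is the natural next problem.

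\end{document}
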